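# A short proof that lower-bounded facility location has a constant-factor approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li (SODA 2019) gave a 4000-approximation for metric facility location with general lower bounds. His proof runs an algorithm for uncapacitated facility location and then follows a chain of five reductions to capacitated facility location. We give a much shorter proof, whose only external ingredient is the same final call to capacitated facility location. The ratio improves to $517+\varepsilon$.

## 1. Introduction

An instance of **lower-bounded facility location (LBFL)** has a set $F$ of facilities, a set $C$ of $n\ge1$ clients, and a metric $d$ on $F\cup C$, in which distinct points may be at distance zero. Facility $i$ has an opening cost $f_i\ge0$ and an integer lower bound $B_i\ge0$. A solution is a map $\sigma:C\to F$ in which every used facility $i$ receives at least $B_i$ clients. Its cost is
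$$\sum_{i\in\sigma(C)}f_i+\sum_{j\in C}d(j,\sigma(j)).$$
We assume that a solution exists, that is, $B_i\le n$ for some $i$.

An instance of **capacitated facility location (CFL)** has unit *demands* and *suppliers* in a metric space. Each supplier has an opening cost and an integer capacity. One must open some suppliers and assign every demand to an open supplier, respecting the capacities. The goal is to minimize the opening costs plus the assignment distances. We use one published result.

**Theorem A** (Bansal, Garg and Gupta [2]). *For every fixed $\varepsilon>0$, CFL has a polynomial-time $(5+\varepsilon)$-approximation algorithm.*

CFL is often stated with splittable demands. For unit demands and integer capacities this makes no difference, by integrality of minimum-cost flow.

### Previous results

Guha, Meyerson and Munagala [3] and Karger and Minkoff [5] introduced LBFL. They gave constant-factor algorithms that meet the lower bounds only up to a constant factor. For equal lower bounds, Svitkina [10] gave a true 448-approximation, and Ahmadian and Swamy [1] improved the ratio to 82.6.

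For general lower bounds, Li [6] gave a 4000-approximation. I know of no later proof that is simpler or gives a better ratio. The algorithms of both Svitkina and Li call a CFL algorithm as a black box.

### The result

**Theorem 1.** *If CFL has a polynomial-time $\alpha$-approximation algorithm, then LBFL with arbitrary opening costs and lower bounds has a polynomial-time $(88\alpha+77)$-approximation algorithm. In particular, LBFL has a $(517+\varepsilon)$-approximation algorithm.*

Any $\alpha\le44$ gives Li's bound of 4000. So the first constant-factor algorithm for CFL, with $\alpha=9+\varepsilon$ [8], already suffices.

### What is new and what is borrowed

Li first builds an uncapacitated instance, solves it with the bifactor algorithm of [4], and prunes the solution by local search. He then builds five more instances: one with clients moved, one with facilities moved, one with penalties, one of a configurable transportation problem, and one of CFL. Each is compared with its predecessor in both directions. Three changes remove most of this work.

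1. **Opening costs are eliminated at no loss.** A one-pass greedy selection then replaces the uncapacitated algorithm and the local search.
2. **One objective replaces the four intermediate instances.** The function $g_v$ in (3) accounts both for opening a facility near a center and for opening none. We compare it directly with the optimum, without moving any point.
3. **Leftover clients are assigned in one step.** The same greedy selection replaces the bottom-up routing of clients through a nearest-neighbor forest.

Several ideas are borrowed. Starting from centers that nearly meet their lower bounds, turning clients into suppliers, and pooling two centers that are more than half full come from Svitkina [10]. The disjoint balls around the centers and the power-of-two suppliers come from Li [6]. The greedy selection is the standard filtering step of facility location; see [7, 9]. Everything we use except Theorem A is proved below.

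## 2. Proof of Theorem 1

Write $d(x,Y)=\min_{y\in Y}d(x,y)$ and $t^+=\max(t,0)$.

### Step 1. Remove the opening costs

Replace each facility $i$ by copies $(i,k)$, one for each integer $k$ with $\max(B_i,1)\le k\le n$. Copy $(i,k)$ has opening cost $0$ and lower bound $k$. It is attached to the location of $i$ by a new pendant edge of length $f_i/k$, and distances are shortest-path distances.

An old solution in which $i$ serves exactly $k$ clients can use $(i,k)$ instead, at the same cost. Conversely, given a new solution, send the clients of all copies of $i$ to $i$. If some copy $(i,k)$ was used, then $i$ receives at least $k\ge B_i$ clients. These clients save at least $k\cdot f_i/k=f_i$ in distance, which pays for opening $i$.

The two instances are therefore equivalent. **From now on, $f_i=0$ and $1\le B_i\le n$ for all $i$.** Fix an optimal solution $\sigma^*$, of cost $\mathrm{OPT}$.

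### Step 2. Choose centers

**Lemma 2 (greedy selection).** *Given a finite set $X$ of points with radii $r_x\ge0$, one can efficiently find $Y\subseteq X$ such that:*

*(a) $d(x,Y)\le2r_x$ for every $x\in X$;*

*(b) for every $y\in Y$, each point of the metric space within distance $r_y$ of $y$ has $y$ as its unique nearest point in $Y$.*

*Proof.* Scan $X$ in order of nondecreasing radius. Select $x$ unless a previously selected point lies within distance $2r_x$ of it. This gives (a). Distinct selected points satisfy $d(y,y')>2\max(r_y,r_{y'})$, which gives (b) by the triangle inequality. ∎

For $i\in F$, let $r_i$ be the least radius such that at least $\frac23B_i$ clients lie within distance $r_i$ of $i$. Apply Lemma 2 to $F$ with these radii. Call the selected set $V$, and call its elements *centers*.

For each client or facility $x$, fix a nearest center $\mathrm{home}(x)$. Put $h_j=d(j,V)$ and $H=\sum_{j\in C}h_j$. By Lemma 2(b),
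$$\text{every center } v \text{ is the home of at least } \tfrac23B_v \text{ clients.}\tag{1}$$

Suppose that $i$ serves $k\ge B_i$ clients in $\sigma^*$. Fewer than $\frac23k$ of them are at distance less than $r_i$ from $i$, so together they pay at least $kr_i/3$. Summing over the used facilities gives $\sum_j r_{\sigma^*(j)}\le3\,\mathrm{OPT}$. Hence, by Lemma 2(a),
$$H\le\sum_{j}d\bigl(j,\mathrm{home}(\sigma^*(j))\bigr)\le\sum_j\bigl(d(j,\sigma^*(j))+2r_{\sigma^*(j)}\bigr)\le7\,\mathrm{OPT}.\tag{2}$$

If there is only one center, assign all clients to it. This is feasible and costs $H\le 7\,\mathrm{OPT}$, so we are done.

Otherwise, let $R_v>0$ be half the distance from $v$ to the nearest other center. A point at distance less than $R_v$ from $v$ has home $v$.

### Step 3. Define one objective

For a center $v$ and $k\in\{0,\dots,n\}$, define
$$\delta_v(k)=\min\bigl(\{R_v\}\cup\{d(v,i): i\in F,\ B_i\le k\}\bigr),\qquad g_v(k)=\sum_{j\in C}\bigl(\delta_v(k)-d(j,v)\bigr)^+.\tag{3}$$
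Thus $\delta_v(k)$ is the distance from $v$ to the nearest facility that $k$ clients can open, truncated at $R_v$. The value $g_v(k)$ is a lower bound on what the clients near $v$ pay if no used facility is closer to $v$ than that. Both functions are nonincreasing in $k$.

A *packing* is a family $K=(K_v)_{v\in V}$ of disjoint sets of clients, not necessarily covering $C$. Put
$$T(K)=\sum_{v\in V}\sum_{j\in K_v}d(j,v),\qquad G(K)=\sum_{v\in V}g_v(|K_v|).$$
Our objective is $T+G$. We show that a cheap packing exists, that a CFL algorithm finds one, and that any cheap packing gives a cheap LBFL solution.

**Lemma 3.** *Some packing $K^*$ has $T(K^*)\le7\,\mathrm{OPT}$ and $G(K^*)\le\mathrm{OPT}$.*

*Proof.* Let $K^*_v=\{j:\mathrm{home}(\sigma^*(j))=v\}$. The bound on $T$ is in (2).

For every center $v$ and every facility $i$ used by $\sigma^*$, we have $\delta_v(|K_v^*|)\le d(v,i)$. Indeed, either $d(v,i)\ge R_v$, or $\mathrm{home}(i)=v$ and hence $|K_v^*|\ge B_i$. Taking $i=\sigma^*(j)$ gives
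$$\delta_v(|K^*_v|)-d(j,v)\le d(j,\sigma^*(j)).$$
The left side can be positive only if $d(j,v)<R_v$, so only for $v=\mathrm{home}(j)$. Thus client $j$ contributes at most $d(j,\sigma^*(j))$ to $G(K^*)$. ∎

### Step 4. Find a packing with one call to CFL

**Lemma 4.** *Given an $\alpha$-approximation algorithm for CFL, one can efficiently find a packing $K$ with $T(K)+G(K)\le11\alpha\,\mathrm{OPT}$.*

*Proof.* Let $p_v(k)$ be $g_v(k)$ rounded up to the nearest element of $\{0\}\cup\{2^m:m\in\mathbb Z\}$. Then $p_v$ is nonincreasing and $g_v\le p_v\le2g_v$. Build the following CFL instance.

- Each client becomes a supplier of cost $0$ and capacity $1$ at its own location.
- Each center $v$ gets $n+1$ unit demands, numbered $0,\dots,n$.
- For each distinct value $p$ of the function $p_v$, center $v$ gets a *local supplier*, located at $v$, of cost $p$ and capacity $|\{k:p_v(k)=p\}|$.

The local suppliers of each center have total capacity $n+1$.

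*The CFL optimum is at most $11\,\mathrm{OPT}$.* At center $v$, let $k=|K_v^*|$. Serve demands $0,\dots,k-1$ from the clients in $K^*_v$. Serve each demand $m\ge k$ from the local supplier of cost $p_v(m)$. The nonzero opening costs paid at $v$ are distinct powers of two, each at most $p_v(k)$. They sum to at most $2p_v(k)\le4g_v(k)$. By Lemma 3, the total cost is at most $T(K^*)+4G(K^*)\le11\,\mathrm{OPT}$.

*Any CFL solution yields a packing $K$ with $T(K)+G(K)$ at most its cost.* Suppose a local supplier of $v$ serves a demand at another center $u$. Since the local capacity of $v$ is only $n+1$, some demand at $v$ is served by a supplier $s$ that is not local to $v$. Exchange the suppliers of these two demands. No load changes, and the cost does not increase because $d(s,u)\le d(s,v)+d(v,u)$. The number of demands served by their own center's local suppliers increases. So after at most $|V|(n+1)$ exchanges, local suppliers serve only their own center.

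Now let $K_v$ be the set of clients that serve demands at $v$. These sets are disjoint, and the assignment cost is $T(K)$. Fix $v$ and let $k=|K_v|\le n$. The local suppliers of $v$ serve $n+1-k$ demands. Those of cost less than $p_v(k)$ have total capacity at most $n-k$, because $p_v$ is nonincreasing. Hence some local supplier of $v$ with cost at least $p_v(k)\ge g_v(k)$ is open. The total opening cost is therefore at least $G(K)$.

Applying this conversion to an $\alpha$-approximate CFL solution proves the lemma. ∎

### Step 5. Turn the packing into a solution

**Lemma 5.** *From any packing $K$, one can efficiently construct an LBFL solution of cost at most $8\bigl(T(K)+G(K)\bigr)+11H$.*

*Proof.* Write $\delta_v=\delta_v(|K_v|)$. For a client $j$, let $t_j=d(j,v)$ if $j\in K_v$, and let $t_j=0$ if $j$ lies in no $K_v$. Define
$$e_j=\sum_{v\in V}\bigl(\delta_v-d(j,v)\bigr)^+,\qquad a_j=t_j+e_j+h_j.$$
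Then $\sum_ja_j=T(K)+G(K)+H$, and
$$\delta_v\le d(j,v)+e_j\qquad\text{for all } j\in C,\ v\in V.\tag{4}$$

**First round.** Call a center $v$ *active* if $\delta_v<R_v$. By (3), an active center has a facility $i_v$ with $d(v,i_v)=\delta_v$ and $B_{i_v}\le|K_v|$. For every active $v$, assign $K_v$ to $i_v$, which meets its lower bound. Then assign each remaining client whose home $v$ is active to $i_v$.

Call the clients assigned so far *served* and the others *stranded*. A served client $j$ goes to some $i_v$ with $j\in K_v$ or $v=\mathrm{home}(j)$. By (4), its connection cost $c_j$ satisfies
$$c_j\le d(j,v)+\delta_v\le2d(j,v)+e_j\le2a_j.\tag{5}$$
A stranded client $j$ has an inactive home $v$, so (4) gives
$$R_v=\delta_v\le h_j+e_j\le a_j.\tag{6}$$

**Grouping the centers.** Apply Lemma 2 to $V$ with radii $2R_v$, obtaining $W\subseteq V$. Partition $V$ into *groups* by attaching each center to a nearest $w\in W$.

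For $w\in W$, let $w'$ be a nearest other center in $V$. Since $d(w,w')=2R_w$, Lemma 2(b) puts $w'$ in the group of $w$. Every center $v$ in this group satisfies
$$d(v,w)\le4R_v\qquad\text{and}\qquad d(v,w')\le8R_v.\tag{7}$$
The first inequality is Lemma 2(a). The second is clear for $v=w$. For $v\ne w$, the choice of $w'$ gives $d(w,w')\le d(v,w)$, so $d(v,w')\le2d(v,w)$.

**Second round.** Treat each group separately. Let $U$ be the set of stranded clients whose home is in the group. By (6) and (7), each $j\in U$ is within distance $h_j+8a_j$ of both $w$ and $w'$. Let $z\in\{w,w'\}$ have the smaller lower bound.

- If $|U|\ge B_z$, assign $U$ to the facility $z$. This meets its lower bound, and each $j\in U$ pays at most $h_j+8a_j$.

- Suppose $|U|<B_z$. By (1), at least $\frac43B_z$ clients have home $w$ or $w'$. The stranded ones belong to $U$, so more than $B_z/3>|U|/3$ of them are served. Give each $j\in U$ one of these served clients as its *leader* $\ell$, using each leader at most three times. Assign $j$ to the facility of its leader. Going through $\mathrm{home}(\ell)\in\{w,w'\}$ and then $\ell$, client $j$ pays at most
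$$(h_j+8a_j)+(h_\ell+c_\ell).$$
Charge the second bracket to $\ell$.

Every client is now assigned. No client was ever reassigned, and the second case uses no new facility. So all lower bounds hold.

Each stranded client $j$ is charged at most $h_j+8a_j$. A served client $j$ can be a leader only in the group of its home. It is therefore charged at most $c_j+3(h_j+c_j)$, which is at most $8a_j+3h_j$ by (5). The total cost is at most
$$8\sum_ja_j+3H=8\bigl(T(K)+G(K)\bigr)+11H.\qquad∎$$

### Conclusion of the proof

Apply Lemma 5 to the packing from Lemma 4. By (2), the resulting solution costs at most
$$8\cdot11\alpha\,\mathrm{OPT}+11\cdot7\,\mathrm{OPT}=(88\alpha+77)\,\mathrm{OPT}.$$
Step 1 creates at most $n$ copies of each facility. The CFL instance has $O(n|V|)$ demands and suppliers, and all numbers have polynomial bit length. So the algorithm runs in polynomial time. Theorem A, with $\varepsilon/88$ in place of $\varepsilon$, gives the ratio $517+\varepsilon$. This proves Theorem 1. ∎

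## Appendix. Why CFL is needed

This appendix is not used in the proof. It shows that any constant-factor algorithm for LBFL yields one for CFL. So every proof of Li's theorem must either invoke a CFL approximation or implicitly supply one.

**Proposition 6.** *For constants $\rho\ge1$ and $0<\varepsilon\le1$, a $\rho$-approximation algorithm for LBFL gives a $(1+\varepsilon)\rho$-approximation algorithm for CFL.*

*Proof.* Take a feasible CFL instance with $N$ demands and optimum $Z$. Supplier $s$ has cost $\gamma_s$ and, without loss of generality, capacity $u_s\le N$. The case $Z=0$ is detected and solved by a minimum-cost flow on the free suppliers.

Otherwise, guess the largest single opening cost or distance $m$ paid by an optimal solution, so that $0<m\le Z\le2Nm$. There are polynomially many guesses, and we keep the best feasible result.

Make each demand and each supplier a separate *site*. Add $\eta=\varepsilon m/N$ to all distances between distinct sites, and put $M=\lceil5\rho N^2/\varepsilon\rceil$ clients at every site. The facilities are as follows.

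- A demand site has one free facility with lower bound $M+1$.
- The site of supplier $s$ has a free facility with lower bound $M$, and a second facility of cost $\gamma_s$ with lower bound $M-u_s$.

Given an optimal CFL solution, send one client to each demand's site from the site of its supplier, and leave all other clients in place. Use the second facility at each open supplier and the free facility at every other site. This LBFL solution costs at most $Z+N\eta\le(1+\varepsilon)Z$.

A $\rho$-approximate LBFL solution therefore costs at most $(1+\varepsilon)\rho Z\le4\rho Nm<M\eta$. So it uses a facility at every site. View each client as a unit of flow from its own site to its facility's site. Every demand site has net inflow at least $1$. The site of $s$ has net outflow at most $u_s$ if its second facility is used, and at most $0$ otherwise.

Decompose the flow into unit cycles and unit paths from sites with positive net outflow to sites with positive net inflow. Serve each demand from the start of a path that ends at its site. By the triangle inequality, this is a feasible CFL solution of cost at most $(1+\varepsilon)\rho Z$. ∎
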